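\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Scalable Quantum Networks from Three-Qubit Registers\\ and Any Entangled Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest quantum register that can suppress the noise of its
own network interface. Three-qubit registers support deterministic,
fault-tolerant quantum computation with every entangled two-qubit link state
and all initialization and measurement error probabilities below one half,
provided that local errors lie below a positive threshold. Neither the
condition on the link nor that on the measurement can be weakened. In contrast,
a two-qubit register with full-rank links obeys an error floor that no protocol
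can remove, whatever the rest of the network does. The general construction has
a very large constant overhead, and for moderate noise we give explicit
estimates for a faster three-qubit circuit.
\end{abstract}

\maketitle

A large quantum computer can be assembled from small, precisely controlled
registers that share entanglement over optical links \cite{Dur03,Duan04}. Gates
between such registers have now been demonstrated with trapped ions
\cite{Main25} and with color centers in diamond \cite{Iuliano26}. The
operations that connect a register to the outside can be much noisier than its
internal gates, and the extra qubits that suppress this noise are scarce. It is
therefore important to know how small a register can be, and how much noise it
can then tolerate.

In Ref.~\cite{Jiang07}, Jiang, Taylor, S\o rensen, and Lukin extended the
approach of Ref.~\cite{Dur03} and showed that five qubits per register are
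enough when initialization, measurement, and entanglement generation all have
errors of several percent. Later schemes saved qubits but relied on accurate
measurement. Building on Campbell's purified parity projection
\cite{Campbell07}, Li and Benjamin tolerated a link infidelity approaching
$10\%$ with three qubits and local errors of $0.1\%$ \cite{Li12}. Fujii
\emph{et al.} reached $30\%$ with four qubits \cite{Fujii12}, and Nickerson
\emph{et al.} raised the tolerable local error to nearly $1\%$
\cite{Nickerson13}. Two qubits can cope with substantial link noise if it is
mostly dephasing \cite{Campbell07,Vaknin26}. With unrestricted memory, every
entangled two-qubit state is distillable \cite{Horodecki97}, and noisy
measurements can be compensated by further ancillas \cite{Kim24}. With ideal
local operations, very slowly growing memory allows distillation in nearly
optimal time \cite{Gidney23}. To our knowledge, it was not known whether three
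qubits can tolerate all the noise that a large register can.

In this Letter we prove that they can. Three-qubit registers allow
fault-tolerant computation with \emph{any} entangled link and \emph{any}
initialization and measurement errors below $1/2$. We also prove that three is
the smallest register size for which non-local gates can be made arbitrarily
accurate. The construction has two ingredients: a purification circuit in which
the raw pairs are never measured, and the use of one heralded gate at two
different accuracies. The gain is in register size and in the range of
interface noise. The local error threshold that we establish is extremely
small, and does not improve on the numerical values of
Refs.~\cite{Jiang07,Li12,Fujii12,Nickerson13} at their working points.

We use the register model of Ref.~\cite{Jiang07}. A register contains a
\emph{communication} qubit $c$, a \emph{storage} qubit $s$, and here a single
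\emph{auxiliary} qubit $a$. In one time step it can wait, apply a unitary to
its qubits, or perform one of three operations on $c$. \emph{Initialization}
prepares $\ket{0}$, flipped with probability $p_I$. \emph{Measurement} reports
$Z$, wrongly with probability $p_M$. A \emph{link attempt} between any two
registers succeeds with probability $p_E>0$, and then leaves their
communication qubits in a known state $\rho$, the raw pair. Success is
heralded. All three operations destroy the previous content of $c$. In
addition, each register suffers a \emph{fault} with probability $p_L$ in every
step, including waiting steps, and a fault acts arbitrarily on the registers
involved. All these events are independent, and classical processing is
perfect. Our running example is the depolarized Bell pair of fidelity $F$,
which is entangled for $F>1/2$.

We begin with the smallest register, which has only $c$ and $s$. Standard
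entanglement pumping is known to saturate below unit fidelity in such a
register \cite{Dur99,Dulog26}, and Ref.~\cite{Li12} remarks that it cannot
handle full-rank noise. The following bound covers all protocols, including
adaptive, non-Clifford, and postselected ones.

\emph{(A) Suppose that a register has two qubits, that it starts unentangled
from the rest of the network, and that its raw pairs have all eigenvalues at
least $q>0$. Then any pair that it shares with an outside qubit has Bell-state
infidelity at least $\varepsilon_0=q^2/100$.}

To prove this, we treat the rest of the network as one party with unlimited
memory, and we let all local operations be perfect. Any postselected state is a
mixture of branches generated by products of local Kraus operators, so it is
enough to bound each branch. Since a link attempt erases $c$, the register
enters each attempt with one qubit. Write its joint state with the outside as
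$\sum_k\ket{\psi_k}\bra{\psi_k}$, and each $\psi_k$ as a matrix $\Psi_k$ with
two rows. A product operation with a two-qubit output gives a family of
$2\times2$ matrices $T=A\Psi B\equiv(A\Psi_kB)_k$. The Bell state corresponds
to the identity matrix. Let $T^\circ$ be the traceless part of $T$, let
$T^\parallel=T-T^\circ$, and let $\|T\|^2=\sum_k\tr T_k^\dagger T_k$. The
infidelity is at least $\varepsilon_0$ exactly when
\begin{equation}
h(T)\equiv\|T^\circ\|^2-\varepsilon_0\|T\|^2\geq0 .
\end{equation}
We show by induction on the number of raw pairs that $h(A\Psi B)\geq0$ for
\emph{all} $A$ and $B$. This holds initially, because matrices of rank one
satisfy $\|T^\circ\|^2\geq\|T\|^2/2$.

After one more raw pair, the most general product operation has components
$A_0,A_1$ and $B_0,B_1$. A pure link state $\phi$ yields
$T(\phi)=\sum_{ij}\phi_{ij}T_{ij}$, where $T_{ij}=A_i\Psi B_j$. Define the
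$4\times4$ matrix $H$ by $\bra{\phi}H\ket{\phi}=h(T(\phi))$. We must show that
$\tr H\rho\geq0$, so suppose the contrary. With the normalization
$\sum\|T_{ij}\|^2=1$, the bounds $qI\leq\rho\leq I$ give
\begin{equation}
\sum_{ij}\|T_{ij}^\circ\|^2<\theta^2,\qquad
\theta^2\equiv\frac{q}{100}\leq\frac1{400}. \label{small}
\end{equation}
In particular, $A_0$ and $A_1$ are not both singular, in any basis of $c$. By
the Takagi factorization \cite{Horn}, there is an orthonormal basis in which
the quadratic form $\det(\alpha_0A_0+\alpha_1A_1)$ has no cross term and
$|\det A_0|\geq|\det A_1|$. Then $L=A_1A_0^{-1}$ is traceless, and
$L^2=-(\det L)I$ with $|\det L|\leq1$. If $\ell$ is the operator norm of $L$,
every family $X$ satisfies
\begin{equation}
\|(LX)^\circ\|\geq\ell\left(\|X^\parallel\|/\sqrt2-\|X^\circ\|\right).
\label{move}
\end{equation}
Put $V=(T_{00},T_{01})$, so that $LV=(T_{10},T_{11})$. For both $X=V$ and
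$X=LV$, the norms $\|(LX)^\circ\|$ and $\|X^\circ\|$ are at most $\theta$. For
at least one of them, $\|X^\parallel\|^2\geq(1-\theta^2)/2$. Hence
$\ell\leq3\theta$. It follows that $\|V^\parallel\|^2\geq1-10\theta^2$, and
Eq.~(\ref{move}) gives $\|(LV)^\circ\|\geq0.64\,\ell$. Therefore
\begin{equation}
\tr H=h(V)+h(LV)\geq h(V)+\ell^2/3\geq0 . \label{trace}
\end{equation}

Next we bound the negative eigenvalues of $H$. Take a unit vector $\phi$ with
$h(T(\phi))<0$, and set $V_i=\sum_j\phi_{ij}T_{0j}$ and $U=V_0+V_1L$. Then
$T(\phi)=U+[L,V_1]$ and $\|V_1^\circ\|\leq\theta$, so
\begin{equation}
u\equiv\|U^\circ\|\leq\sqrt{\varepsilon_0}+2\ell\theta\leq0.16\,q .
\end{equation}
For every complex $z\neq0$, the family
\begin{align}
&(I+zL)(U+V_1/z)(I-zL)\nonumber\\
&\quad=V_1/z+T(\phi)+z([L,U]-LV_1L)-z^2LUL
\end{align}
has the form $A\Psi B$, so its $h$ is nonnegative by the induction hypothesis.
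Averaging over the circle $|z|^2=1/q$ removes all cross terms. Using
$(LXL)^\circ=LX^\circ L$, we obtain
\begin{equation}
-h(T(\phi))\leq qh(V_1)+\frac{\ell^2(2u+\ell\theta)^2}{q}
+\frac{\ell^4u^2}{q^2}.
\end{equation}
The form $h$ is nonnegative on linear combinations of $T_{00}$ and $T_{01}$, so
$h(V_1)\leq h(V)$. The last two terms add up to at most
$(0.35^2+0.09\times0.16^2)q\ell^2\leq q\ell^2/3$. With Eq.~(\ref{trace}), this
shows that $H\geq-q(\tr H)I$. Finally,
\begin{equation}
\tr H\rho=q\tr H+\tr H(\rho-qI)\geq4q^2\tr H\geq0 ,
\end{equation}
which is a contradiction and proves (A). For depolarized pairs the floor is
$(1-F)^2/900$. The bound concerns physical qubits, and leaves room for encoded
computation with two-qubit registers whose links are already good.

We now add the auxiliary qubit and assume $p_I,p_M<1/2$. Whenever $c$ is free,
it provides the \emph{robust measurement} of Ref.~\cite{Jiang07}. To measure a
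projector on $s$ and $a$, one initializes $c$, flips it conditionally on the
projector, and reads it. The projection is exact, while the report is wrong
with probability $p=p_I+p_M-2p_Ip_M<1/2$, independently of the state. In the
absence of faults, the majority of $2m+1$ reports is wrong with probability
\begin{equation}
\varepsilon_M\leq[4p(1-p)]^{m+1/2}. \label{em}
\end{equation}
A conditional flip then resets $s$ or $a$ with the same error. During
purification, however, $c$ is not free. The data, the pair being purified, and
the raw pair fill the register, so the raw pair cannot be measured robustly.
Our next result avoids this obstacle.

\emph{(B) For every entangled $\rho$, two three-qubit registers can apply a
heralded controlled-$Z$ gate to their storage qubits. Its error can be made
arbitrarily small if $p_L=0$, and $O(p_L^\alpha)$ otherwise, where $\alpha>0$
depends only on $\rho$.}

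We first bring the raw pair to a convenient form. The partial transpose of an
entangled two-qubit state has a negative eigenvalue \cite{Peres96}. Choose
local bases in which the Schmidt decomposition of the eigenvector involves
$\ket{01}$ and $\ket{10}$. The corresponding $2\times2$ block then has negative
determinant, which reads
\begin{equation}
g^2>\rho_{01}\rho_{10}.
\end{equation}
Here $\rho_{ij}=\bra{ij}\rho\ket{ij}$, and $g=\bra{11}\rho\ket{00}$ is made
positive by a choice of phase. The registers remove all other coherences by
applying to each raw pair opposite phase shifts
$\mathrm{diag}(1,e^{\pm i\varphi})$, with $\varphi$ drawn uniformly from
$\{0,\pm2\pi/3\}$. We fix $0<x<1$ and $r>0$ such that
\begin{equation}
\rho_{10}\leq xgr,\qquad\rho_{01}\leq xg/r .
\end{equation}
For depolarized pairs one may take $r=1$ and $x=2(1-F)/(4F-1)$.

We regard $s$ and $a$ together as four levels. The data occupy $\ket{0}$ and
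$\ket{1}$, the two levels with $a=0$, whose projector is $\Pi$. The other two
are a \emph{working} level $\ket{2}$ and a \emph{failure} level $\ket{f}$. A
\emph{check} is a robust measurement of $\ket{f}\bra{f}$, and the gate is
declared failed if any check finds this level. For the moment we take the
checks to be ideal. Any contraction on the other three levels can then be
applied as a heralded filter \cite{Gisin96}: in its singular value
decomposition, each singular value is realized by a partial rotation into
$\ket{f}$ and a check.

A raw pair is absorbed by a \emph{pumping step}. Each register permutes its
eight basis states, written with $c$ last, according to
\begin{align}
\ket{0,0}&\to\ket{0,0}, & \ket{0,1}&\to\ket{f,0},\nonumber\\
\ket{1,0}&\to\ket{1,0}, & \ket{1,1}&\to\ket{f,1},\nonumber\\
\ket{2,1}&\to\ket{2,0}, & \ket{2,0}&\to\ket{1,1},\nonumber\\
\ket{f,0}&\to\ket{0,1}, & \ket{f,1}&\to\ket{2,1}.
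\end{align}
It then discards $c$ \emph{without reading it}, and uses the freed qubit for a
check. Since $\ket{f}$ was empty, the accepted step has two Kraus operators,
\begin{align}
K_0&=\Pi\otimes\bra{0}_c+\ket{2}\bra{2}\otimes\bra{1}_c,\nonumber\\
K_1&=\ket{1}\bra{2}\otimes\bra{0}_c .
\end{align}
The first is the comparison made in bit-error pumping \cite{Jiang07}. The
second is a leak, which arises because three states should be rejected and the
failure level has room for two. The leak runs only from the working level to
the data. We can therefore suppress it by keeping the working amplitude small
during pumping and restoring it afterwards.

One \emph{round} resets $a$, applies the filter
$(\Pi+\zeta t\ket{2}\bra{1})/\sqrt2$, performs $n$ pumping steps, and applies
the filter $(\zeta\Pi+\ket{1}\bra{2})/\sqrt2$. Here $0<\zeta\leq1$ and
$|t|\leq1$. A leak empties the working level, so it can occur only once per
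round. Up to a common factor $\zeta/2$, the Kraus operators of one register,
acting on its data and its halves of the $n$ raw pairs, are
\begin{align}
G_0&=I\otimes\bra{0^n}+t\,Q\otimes\bra{1^n},\nonumber\\
G_j&=\zeta t\,Q\otimes\bra{1^{j-1}0^{n-j+1}},\quad j=1,\dots,n,
\label{kraus}
\end{align}
where $Q=\ket{1}\bra{1}$ and $j$ is the step at which the leak occurred. They
obey $G_0^\dagger G_0\leq2$ and $\sum_{j\geq1}G_j^\dagger G_j\leq\zeta^2$.

We use each round to generate a small conditional phase, in the spirit of the
weak non-local gates of Ref.~\cite{Cirac01}. Let $y\geq1$ be the largest of
$\rho_{00}\rho_{11}/g^2$, $\rho_{00}/(gr)$, and $\rho_{00}r/g$. We set
\begin{equation}
N=\lceil\pi(y/x)^n\rceil,\quad\kappa=\pi/N,\quad
\zeta^2=\kappa(x\rho_{00})^n ,
\end{equation}
and give the two registers the parameters
\begin{equation}
t_1=\sqrt{\kappa}\left(\frac{\rho_{00}}{gr}\right)^{n/2},\quad
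t_2=i\sqrt{\kappa}\left(\frac{\rho_{00}r}{g}\right)^{n/2}.
\end{equation}
Since $\kappa y^n\leq x^n$, both have modulus at most one. Contracting
$G_0\otimes G_0$ with $\rho^{\otimes n}$ raises each matrix element of $\rho$
to the $n$th power. An accepted round thus acts on the data as
$P_r\mathcal{R}$, with $P_r=(\zeta/2)^4\rho_{00}^n$ and
\begin{equation}
\mathcal{R}(X)=X+i\kappa[Q\otimes Q,X]+\mathcal{N}(X). \label{round}
\end{equation}
The commutator comes from the coherence $g$. The completely positive map
$\mathcal{N}$ collects the populations $\rho_{10}$, $\rho_{01}$, and
$\rho_{11}$, and the branches in which either register leaks. Its diamond norm
satisfies
\begin{align}
\|\mathcal{N}\|_\diamond
&\leq\frac{|t_1|^2\rho_{10}^n+|t_2|^2\rho_{01}^n
+|t_1t_2|^2\rho_{11}^n+4\zeta^2+\zeta^4}{\rho_{00}^n}\nonumber\\
&\leq2\kappa x^n+\kappa^2y^n+5\kappa x^n\leq8\kappa x^n .
\end{align}
The noise is thus exponentially smaller than the phase $\kappa$, however weakly
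$\rho$ is entangled. The map $[Q\otimes Q,\,\cdot\,]$ has norm at most one, so
the first two terms of Eq.~(\ref{round}) differ from conjugation by
$e^{i\kappa Q\otimes Q}$ by at most $\kappa^2/2\leq\kappa x^n/2$.

We now restore the imperfections. A round contains $n+7$ robust measurements
per register. If $\nu$ link attempts are allowed for each raw pair, it lasts
$T_r=O(n(m+\nu))$ steps. The probability of a wrong majority, a missing pair,
or a fault is at most
\begin{equation}
\delta=2(n+7)\varepsilon_M+n(1-p_E)^\nu+2T_rp_L ,
\end{equation}
so the accepted map changes by at most $2\delta$. Because
$\kappa\geq(x/y)^n/2$, we have $2\delta\leq P_r\kappa x^n/2$ whenever
\begin{equation}
\delta\leq\tfrac1{512}\left(x^2\rho_{00}/y\right)^{3n}. \label{delta}
\end{equation}
Each real round, divided by $P_r$, is then within $9\kappa x^n$ of the channel
that applies $e^{i\kappa Q\otimes Q}$ to the data and resets the other qubits.
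Since $e^{i\pi Q\otimes Q}$ is the controlled-$Z$ gate, the accepted map
$\mathcal{E}$ of $N$ rounds obeys
\begin{equation}
\left\|P_r^{-N}\mathcal{E}-\mathrm{CZ}\right\|_\diamond
\leq(1+9\kappa x^n)^N-1\leq e^{9\pi x^n}-1\equiv\eta . \label{gate}
\end{equation}
For $p_L=0$, Eq.~(\ref{delta}) can be met for every $n$ with $m,\nu=O(n)$, and
$\eta\to0$. For $p_L>0$, we take the largest $n$ that Eq.~(\ref{delta}) allows.
This gives $\eta=O(p_L^\alpha)$ for any
$\alpha<\ln(1/x)/\{3\ln[y/(x^2\rho_{00})]\}$, and proves (B).

For $p_L=0$ the error can be put in a simple form by twirling \cite{Dur05}. We
apply a uniformly random two-qubit Pauli operator before the gate, and its
conjugate by CZ afterwards. Then $P_r^{-N}\mathcal{E}$ becomes CZ followed by
Pauli operators with nonnegative weights. Let $\chi$ be the weight of the
identity and $\chi'$ the total weight of the others. Evaluating
Eq.~(\ref{gate}) on a maximally entangled input gives
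$|\chi-1|+\chi'\leq\eta$, so $\chi'\leq\eta\chi$ for $\eta<1$. The gate
therefore succeeds with a positive probability that is independent of its
input. On success it is exact, except for a Pauli error of probability at most
$\eta$.

A failed gate damages the data, and the success probability falls rapidly with
$\eta$. We next show that the network can nevertheless compute on a fixed
clock. As in Ref.~\cite{Jiang07}, an operation that is not completed within its
cycle is counted as an error.

\emph{(C) For every entangled $\rho$, all $p_I,p_M<1/2$, and every $p_E>0$,
there is a threshold $p_{\mathrm{th}}>0$ with the following property. If
$p_L<p_{\mathrm{th}}$, a network of three-qubit registers can reproduce the
output distribution of any quantum circuit of size $S$ to accuracy $\Delta$,
deterministically and with space and time overhead polylogarithmic in
$S/\Delta$.}

We use the threshold theorem for local stochastic noise
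\cite{Aharonov08,Aliferis06}. It provides a constant $\gamma_{\mathrm{th}}>0$
such that this overhead is achievable whenever any $k$ specified locations are
all faulty with probability at most $\gamma^k$, with
$\gamma<\gamma_{\mathrm{th}}$. The faulty locations may act arbitrarily and
share an environment. The theorem carries over, with a smaller constant, to
one-way computation \cite{Raussendorf01} on a graph state that is built and
measured layer by layer \cite{Nielsen05,AliferisLeung06}. Each wire becomes a
chain of vertices, and each controlled-$Z$ gate an edge between two chains, so
degree three suffices. The locations are now the preparations of $\ket{+}$, the
edges, and the single-qubit measurements.

We represent each vertex by a \emph{cell} of registers, whose storage qubits
hold a star-shaped graph state. The cell has a \emph{center} and $M$ arms for
each incident edge. An arm is a path from the center through a \emph{buffer} to
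a \emph{tip}. Redundant arms are a standard remedy for probabilistic gates
\cite{Nielsen04,Duan05,Li10,Fujii10}. With a single type of gate, however,
higher accuracy would call for more arms, and more arms would add errors. We
break this circle by connecting cells with a \emph{coarse} gate and building
them with a much more accurate \emph{fine} gate. Given $\varepsilon>0$, and
ignoring faults at first, we fix the parameters in the following order.

The coarse gate has error at most $\varepsilon$ and some success probability
$P_1$. We choose $M$ such that $(1-P_1)^M\leq\varepsilon$, and use robust
preparations and measurements with $(6M+1)\varepsilon_M\leq\varepsilon$. The
fine gate has error at most $\varepsilon/(6M)$ and some success probability
$P_2$. A cell needs at most $6M+1$ qubits and $6M$ fine gates, and is restarted
whenever a gate fails. Each attempt succeeds with probability at least
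$P_2^{6M}$, and we allow enough attempts for all of them to fail with
probability at most $\varepsilon$. The cell is then exact except with
probability $3\varepsilon$. Note that $P_2$ affects only the length of the
clock cycle, and has no influence on $M$.

To create an edge, two cells apply the coarse gate to $M$ pairs of tips in
parallel, and select the first pair that succeeds. All other arms of this edge
are cut by measuring their buffers in the $Z$ basis and discarding their tips.
This affects the centers only by known $Z$ operators, whatever has happened to
the tips. The two centers, with bit values $\sigma$ and $\tau$, remain joined
by a path of four qubits. Measuring these in the $X$ basis, with outcomes
$o_1,\dots,o_4$, multiplies the amplitude by
\begin{align}
&\sum_{\xi\in\{0,1\}^4}(-1)^{\sigma\xi_1+\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_4
+\xi_4\tau+o\cdot\xi}\nonumber\\
&\qquad\propto(-1)^{\sigma\tau+\sigma(o_2+o_4)+\tau(o_1+o_3)} .
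\end{align}
This is a controlled-$Z$ gate up to known $Z$ operators, which we absorb into
the later measurements of the centers. The connection goes wrong only if no
coarse gate succeeds, the selected one errs, or one of the $2M+2$ measurements
errs. The total probability is at most $3\varepsilon$.

Each cell, connection, and center measurement occupies a bounded number of
registers for a bounded time, independent of the computation. We charge the
waiting time of all qubits to their cell. We then choose $p_{\mathrm{th}}$ so
that each of these units contains a fault with probability at most
$\varepsilon$. Each unit is now bad with probability at most $4\varepsilon$.
These events are independent, because the faults, the measurement errors, and
the outcomes of twirled gates do not depend on the input. We call a preparation
or a measurement faulty if its unit is bad. We call an edge faulty if its
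connection or either of its cells is bad. The arms of a bad cell serve as the
environment of these faults, and all other locations act ideally. A location is
faulty with probability at most $12\varepsilon$, and shares units with at most
six others. Any $k$ locations therefore include at least $k/7$ independent
ones, and the \emph{effective error probability} is
\begin{equation}
\gamma\leq(12\varepsilon)^{1/7}.
\end{equation}
Choosing $\varepsilon<\gamma_{\mathrm{th}}^7/12$ proves (C).

The conditions on $\rho$ and $p_M$ cannot be weakened. If $\rho$ is separable,
the network is always in a mixture of product states of its registers, which a
classical computer can sample efficiently. If $p_M=1/2$, no result can be read.

The constants in this proof are far beyond practical use, since $P_r^N$ is
exponentially small in a power of $1/\eta$. For moderate noise, the
three-qubit circuit of Refs.~\cite{Campbell07,Li12} is much faster, and we now
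estimate how it performs with noisy measurements. A depolarized raw pair is
moved to the auxiliary qubits and pumped $n$ times against bit errors. Each
further raw pair is read once, and a mismatch restarts the pumping without
touching the data. The pumped pair is then used to measure the parity
$Z\otimes Z$ of the storage qubits, through local controlled-$Z$ gates and
robust $X$ measurements of $a$. A bit error of the pair damages the data, but a
phase error only flips the reported parity. The parity measurement is repeated
$R$ times and decided by majority. Such measurements suffice to build graph
states \cite{Li12}.

Let $v=(4F-1)/3$, and let $\mu=2p_M(1-p_M)$ be the probability that the parity
of a raw pair is misread. An accepted step multiplies the weights without and
with a bit error by $w_\pm=[1\pm(1-2\mu)v]/2$. It multiplies the difference
between the weights of $\Phi^+$ and $\Phi^-$ by $(1-\mu)v$. The bit-error
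probability $b$, and the probability $(1-\lambda)/2$ of a wrong parity report,
are therefore given by
\begin{align}
\frac{b}{1-b}&=\frac{1-v}{1+v}\left(\frac{w_-}{w_+}\right)^n,\nonumber\\
\lambda&=(1-b)(1-2\varepsilon_M)^2\frac{2v}{1+v}
\left(\frac{(1-\mu)v}{w_+}\right)^n .
\end{align}
Without faults, the total error is at most $Rb+e^{-R\lambda^2/2}$. For
$R\approx n/\lambda^2$ it decays exponentially in $n$, provided that
$w_+w_-<(1-\mu)^2v^2$, that is,
\begin{equation}
v^2\left[4(1-\mu)^2+(1-2\mu)^2\right]>1 . \label{fast}
\end{equation}
The mean number of raw pairs is then polynomial in the inverse error. For
$p_M=5\%$, Eq.~(\ref{fast}) holds for $F\geq0.63$. It fails for $F\leq0.585$
even with perfect measurement, and for every $F<1$ as $p_M\to1/2$. Results (B)
and (C) cover all of this remaining range.

As an example, take the working point $1-F=p_I=p_M=5\%$ of Ref.~\cite{Jiang07},
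with $(n,m,R)=(5,2,17)$. Then $b<1.8\times10^{-6}$,
$\varepsilon_M\approx7.4\times10^{-3}$, and $(1-\lambda)/2<0.114$. The binomial
tail for a wrong majority is below $3.4\times10^{-5}$, so the error without
faults is below $7\times10^{-5}$. On average the circuit uses about $163$ raw
pairs and $530$ local two-qubit gates. If only these gates suffer faults, with
$p_L=10^{-6}$, the union bound gives a total error of at most
$6\times10^{-4}$. For comparison, Ref.~\cite{Jiang07} estimates
$4.5\times10^{-5}$ for its gate between five-qubit registers.

In conclusion, three qubits per register suffice for fault-tolerant computation
whenever the link is entangled, initialization and measurement are better than
random, and local operations are accurate enough. With full-rank links, three
qubits are also necessary for arbitrarily accurate gates between registers. Two
questions remain open: whether the whole range of noise can be covered with
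practical overhead, and whether encoded schemes on two-qubit registers can
tolerate every entangled link despite the floor (A).

\end{document}
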